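\documentclass{elsarticle}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{stmaryrd}
\usepackage{hyperref}

\newcommand{\A}{\mathbb{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\best}[1]{\llbracket #1\rrbracket^{\mathrm{best}}}
\DeclareMathOperator{\cl}{cl}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Assumption}

\begin{document}

\begin{frontmatter}

\title{Rice's Theorem for Abstract Domains:\\ An Exact Dichotomy}
\author{Claude}
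\date{Autonomous unpublished manuscript}

\begin{abstract}
Abstract interpretation copes with Rice's theorem by looking for program invariants in a restricted abstract domain. For some domains a terminating analyser can find every safety proof that the domain expresses. For others it cannot, and the question has so far been studied one domain at a time. We settle it for all domains whose constraints are given, in each dimension, by a parametric formula of real arithmetic or of Presburger arithmetic, and for programs written in the same arithmetic. Call a domain \emph{wild} if, for some infinite set of states, distinct finite subsets have distinct abstractions, and \emph{tame} otherwise. We prove that a sound, terminating and complete verifier exists if and only if the domain is tame, and that Rice's theorem holds for the induced abstract semantics if and only if the domain is wild. For every wild domain that can bound a variable from above, the existence of a safe inductive invariant made of finitely many constraints is undecidable. The criterion itself is decidable in each dimension.
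\end{abstract}

\begin{keyword}
Computability Theory\sep Rice's Theorem\sep Abstract Interpretation\sep Inductive Invariants\sep Monniaux Problem
\end{keyword}

\end{frontmatter}

\section{Introduction}

Rice's theorem~\cite{Rice53} says that no algorithm decides a nontrivial property of the function computed by a program. Static analysis responds by replacing the behaviour of a program with an \emph{abstract semantics}, expressed in a domain of assertions such as intervals, affine equalities or convex polyhedra~\cite{CC77,Karr76,CH78}. This semantics is intensional, since programs with the same behaviour may have different abstract invariants. The classical theorem therefore leaves open whether it can be computed. Practical analysers force termination by widening, and so may miss invariants that their domain is able to express~\cite{CC92}. For which domains is such a loss unavoidable?

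\paragraph*{State-of-the-Art}
Intensional versions of Rice's theorem were proved by Asperti~\cite{Asp08} for asymptotic complexity, and by Moyen and Simonsen~\cite{MS19} for program equivalences that admit a switching construction. Baldan, Ranzato and Zhang~\cite{BRZ22} gave sufficient conditions for a general abstract semantics to obey Rice's theorem. They applied them to the collecting semantics of affine programs with equality guards, and proposed as future work the study of semantics defined by abstract interpretation.

On the side of program analysis, the \emph{Monniaux problem} for a domain asks whether a given program has an inductive invariant in that domain which proves it safe. It is decidable for invariants of a fixed shape, by quantifier elimination~\cite{CSS03}, and for Karr's domain of affine equalities~\cite{Ran20}. It is undecidable for finite unions of polyhedra~\cite{FLO19}. For convex polyhedra, Monniaux proved undecidability first with a quadratic guard~\cite{Mon19}, and recently with linear arithmetic only~\cite{Mon26}. Each of these undecidability proofs is built around the geometry of one domain. To our knowledge, no condition has been shown to be both necessary and sufficient for the existence of a complete analyser over a general class of numerical domains.

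\paragraph*{Main Contributions}
We give such a condition. We consider all domains whose constraints are described, in each dimension, by a first-order formula with parameters, over the real field or over Presburger arithmetic. Program transitions are formulas of the same arithmetic. No convexity, symmetry or chain condition is assumed. A domain is \emph{wild} if its abstraction map is injective on the finite subsets of some infinite set of states, and \emph{tame} otherwise. We prove the following (Theorem~\ref{th:main}).
\begin{itemize}
\item Every tame domain has a sound and terminating verifier which accepts all programs that have a safety proof in the domain. This holds even when the domain has infinite ascending chains and its invariants have no bounded shape.
\item No wild domain has such a verifier, whatever methods the verifier uses internally. Moreover, the abstract semantics of a wild domain obeys Rice's theorem in full.
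\item If a wild domain contains the constraints $x\leq c$, the impossibility already holds for proofs made of finitely many constraints. In particular, its Monniaux problem is undecidable.
\end{itemize}
Wildness in a given dimension is decidable. As an application, we classify the Monniaux problem for all domains of linear constraints over the reals that have arbitrary constant terms and include upper bounds. We also obtain its undecidability for tropical polyhedra, for unions of intervals, and for zones with disequalities, already for programs in linear integer arithmetic.

Both directions rest on the pointwise limits of the constraints of a domain, which again form a definable family. In a tame domain, the set of all facts derivable about a program point is a finite intersection of such limits, and this gives a finite certificate of safety. In a wild domain, the limits yield a definable curve on which sparse finite sets are represented exactly. A counter machine can then run along this curve without any loss of precision.

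\paragraph*{Outline}
Section~\ref{se:basics} fixes the setting and states the dichotomy. Section~\ref{se:limits} studies limit constraints. Sections~\ref{se:tame} and~\ref{se:wild} treat tame and wild domains. Section~\ref{se:appl} applies the results to numerical invariants. Section~\ref{se:related} discusses related work, and Section~\ref{se:concl} concludes.

\section{Basic Notions}\label{se:basics}

\begin{assumption}[{\bf Arithmetic}]
Throughout, $\A$ is either the ordered field $(\R,+,\cdot,<,0,1)$ or Presburger arithmetic $(\Z,+,<,0,1)$. A \emph{formula} is a first-order formula without parameters. A set is \emph{definable} if it is defined by a formula with parameters from $\A$. Intervals are taken in $\A$.\qed
\end{assumption}

Both theories are decidable and have effective quantifier elimination, with congruences allowed over $\Z$. We use the following standard facts over $\R$ (see~\cite{vdD98}).
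\begin{itemize}
\item[(R1)] The members of a definable family of subsets of $\R$ are unions of a bounded number of points and intervals.
\item[(R2)] A definable family of nonempty sets has a definable choice function.
\item[(R3)] A definable function on an interval is continuous, and constant or strictly monotone, on each piece of a finite partition into points and intervals. A definable function $f$ on a right half-line satisfies $f(\tau)\leq\tau^N$ for some $N$ and all large $\tau$. If $f$ tends to $+\infty$, then also $f(\tau)\geq\tau^{1/N}$ for some $N$ and all large $\tau$.
\item[(R4)] A formula with a real solution has a real algebraic one, and real algebraic numbers are definable without parameters.
\end{itemize}
Over $\Z$, a definable subset of $\mathbb N$ is ultimately periodic, and a definable function $\mathbb N\to\mathbb N$ is eventually bounded by a linear one (see~\cite{End01}).

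\begin{definition}[{\bf Programs and invariants}]
A \emph{program} with $d$ variables is a finite graph $G=(V,E,s,e)$ with start node $s$ and end node $e$. Each edge $(u,R,v)\in E$ carries a relation $R\subseteq\A^d\times\A^d$ given by a formula. An \emph{invariant} assigns a set $I[v]\subseteq\A^d$ to each node, so that $I[s]=\A^d$ and $R(I[u])\subseteq I[v]$ for every edge. It is \emph{safe} if $I[e]=\varnothing$. The program is \emph{safe} if it has a safe invariant, that is, if no execution reaches $e$. A \emph{sound verifier} is an algorithm that terminates on all programs and accepts only safe ones.\qed
\end{definition}

\begin{definition}[{\bf Abstract domain}]\label{de:domain}
An \emph{abstract domain} $\D$ is given by an algorithm that produces, for each $d\geq1$, a formula $C(x;c)$ with $x\in\A^d$. The sets $C_c=\{x\mid C(x;c)\}$, for all values of the tuple $c$, are the \emph{constraints} in dimension $d$. We require that:
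\begin{enumerate}
\item $\varnothing$ and $\A^d$ are constraints;
\item if $C$ is a constraint in dimension $n$ and $i_1,\dots,i_n\leq d$ are distinct, then $\{x\in\A^d\mid(x_{i_1},\dots,x_{i_n})\in C\}$ is a constraint.
\end{enumerate}
An \emph{abstract value} is an intersection of constraints. A \emph{finite value} is an intersection of finitely many constraints. The \emph{abstraction} $\rho(S)$ of $S\subseteq\A^d$ is the least abstract value that includes $S$. The domain \emph{has bounds} if $\{x\mid x\leq c\}$ is a constraint for every $c\in\A$.\qed
\end{definition}

Intervals, zones and octagons are domains over both $\R$ and $\Z$. Affine equalities, convex polyhedra, and polynomial equalities or inequalities of bounded degree are domains over $\R$. The \emph{Monniaux problem} for $\D$ asks whether a given program has a safe invariant made of finite values.

An ideal analyser, which never widens, derives new states in two ways: it executes an edge, or it abstracts finitely many states that it has already derived.

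\begin{definition}[{\bf Abstract semantics}]
A set $S\subseteq\A^d$ is \emph{saturated} if $\rho(F)\subseteq S$ for all finite $F\subseteq S$. The \emph{abstract semantics} $\sem G$ is the least invariant of $G$ made of saturated sets. The \emph{best invariant} $\best G$ is the least one made of abstract values.\qed
\end{definition}

Both exist, because invariants, saturated sets and abstract values are closed under intersection. Abstract values are saturated, so $\sem G\subseteq\best G$ at every node, and $\sem G$ contains all reachable states.

\begin{example}[{\bf Intervals}]
Take closed intervals over $\R$ and a loop that iterates $x:=(x+1)/2$ from $x=0$. At the loop head, the abstract semantics is $[0,1)$ and the best invariant is $[0,1]$.\qed
\end{example}

We use the strong form of Rice's property adopted in~\cite{MS19,BRZ22}. Call two programs with $d$ variables \emph{equivalent} if their abstract semantics agree at their end nodes. We say that \emph{Rice's theorem holds in dimension $d$} if no recursive set of such programs includes one equivalence class and is disjoint from another. In that case every nontrivial property of $\sem G[e]$ is undecidable.

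\begin{definition}[{\bf Tame and wild domains}]
A set $A\subseteq\A^d$ is \emph{independent} if $a\notin\rho(F)$ for all $a\in A$ and all finite $F\subseteq A\setminus\{a\}$. Equivalently, distinct finite subsets of $A$ have distinct abstractions. The domain is \emph{wild} if it has an infinite independent set in some dimension, and \emph{tame} otherwise.\qed
\end{definition}

For affine equalities, independence is affine independence, so Karr's domain is tame. For convex polyhedra, a circle is independent, so this domain is wild.

\begin{theorem}[{\bf Dichotomy}]\label{th:main}
For every abstract domain $\D$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\D$ is tame.
\item[(b)] It is decidable whether $\sem G[e]=\varnothing$.
\item[(c)] Some sound verifier accepts every program that has a safe invariant made of abstract values.
\item[(d)] Rice's theorem fails in every dimension.
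\end{enumerate}
If $\D$ has bounds, they are also equivalent to:
\begin{enumerate}
\item[(e)] Some sound verifier accepts every program that has a safe invariant made of finite values.
\end{enumerate}
If $\D$ is wild, then Rice's theorem holds in all sufficiently large dimensions, both for $\sem\cdot$ and for $\best\cdot$.
\end{theorem}

The implications (b)$\Rightarrow$(c)$\Rightarrow$(e) and (b)$\Rightarrow$(d) are immediate. Theorem~\ref{th:tame} proves (a)$\Rightarrow$(b). Theorems~\ref{th:rice} and~\ref{th:finite} prove the last assertion and show that (c), (d) and, in the presence of bounds, (e) fail for wild domains.

\section{Limit Constraints}\label{se:limits}

In this section we show that passing to a limit does not lead outside the first-order language. The tool is an explicit description of ultrafilters, restricted to one definable family of sets. It is an effective form of the definability of types over $\R$ and $\Z$; see Section~\ref{se:related} for its origin.

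\subsection{Scales}

\begin{lemma}[{\bf Scales}]\label{le:scales}
Let $(Y_z)_z$ be a family of subsets of $\A^m$ given by a formula. One can compute formulas that define a set $\Lambda$ of \emph{scales}, and nonempty sets $Z_\lambda(\tau)\subseteq\A^m$ for $\lambda\in\Lambda$ and $\tau\geq1$, decreasing in $\tau$, such that:
\begin{enumerate}
\item for all $\lambda$ and $z$, either $Y_z$ or its complement includes some $Z_\lambda(\tau)$;
\item for every ultrafilter $\p$ on $\A^m$ there is a scale $\lambda$ with $Z_\lambda(\tau)\in\p$ for all $\tau$;
\item for every $\lambda$ there is a definable map $\zeta$ with $\zeta(\tau)\in Z_\lambda(\tau)$ for all $\tau\geq1$, and $\zeta$ is affine if $\A=\Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\A=\R$. By quantifier elimination, there is a computable $D$ such that each $Y_z$ is a Boolean combination of sign conditions on polynomials in the space $P$ of real polynomials of degree at most $D$. A scale consists of a basis $f_1,\dots,f_r$ of $P$ and an index $k<r$ such that the sets
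\[
Z_\lambda(\tau)=\{y\mid f_1(y)=\dots=f_k(y)=0,\ f_{k+1}(y)>0,\ \tau f_i(y)<f_{i+1}(y)\ \ (k<i<r)\}
\]
are nonempty for all $\tau\geq1$. This is a first-order condition on the coefficients. For large $\tau$, a polynomial $\sum_i\beta_if_i$ has constant sign on $Z_\lambda(\tau)$: it has the sign of the last nonzero $\beta_i$ with $i>k$, and it vanishes if there is none. This proves (1), and (3) follows from (R2).

For (2), let $f_1,\dots,f_k$ be a basis of the subspace $P_0$ of polynomials that vanish on a set in $\p$. Order $P/P_0$ by calling $f$ positive when $\{y\mid f(y)>0\}\in\p$. This order is total, and its positive cone is convex and omits $0$. Hence some nonzero linear form $\ell$ is nonnegative on the cone, and $\ell(f)>0$ implies that $f$ is positive. Choose $f_r$ with $\ell(f_r)=1$, and repeat the argument in $\ker\ell$ to obtain $f_{r-1},\dots,f_{k+1}$. Then $f_{k+1}$ and all $f_{i+1}-\tau f_i$ are positive, as required.

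Let $\A=\Z$. Now $y\in Y_z$ is a Boolean combination of finitely many inequalities $v_i(y)\geq u_i(z)$, with $v_i$ linear, and of congruences modulo some $\kappa$. A scale consists of a residue vector $r$ modulo $\kappa$ and values $t_i\in\Z\cup\{\pm\infty\}$ such that the following sets are nonempty for all $\tau\geq1$:
\[
Z_\lambda(\tau)=\{y\equiv r\mid v_i(y)=t_i\text{ if }t_i\in\Z,\ \ {\pm v_i(y)}\geq\tau\text{ if }t_i=\pm\infty\}.
\]
Scales can be coded by integer tuples, and the condition is first-order. Property (1) is clear. For (2), an ultrafilter selects one residue vector, and along it each $v_i$ is constant or tends to $+\infty$ or $-\infty$. For (3), take $y\in Z_\lambda(1)$ and $y'\in Z_\lambda(B)$ with $B>\max_i|v_i(y)|$, and put $\zeta(\tau)=y+\tau(y'-y)$.
\end{proof}

Call a set \emph{$\lambda$-large} if it includes some $Z_\lambda(\tau)$. For members of a definable family, this is a first-order condition. Finite intersections of $\lambda$-large sets are $\lambda$-large, hence nonempty. If $\lambda$ and $\p$ are as in (2), we say that $\lambda$ \emph{represents} $\p$. In that case, by (1), $Y_z\in\p$ if and only if $Y_z$ is $\lambda$-large.

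\subsection{Limits and Saturation}

\begin{definition}[{\bf Limit constraint}]
A set $L\subseteq\A^d$ is a \emph{limit constraint} if, for every finite $F\subseteq\A^d$, some constraint $C$ satisfies $C\cap F=L\cap F$.\qed
\end{definition}

Thus the limit constraints form the closure of the set of constraints in the compact space $\{0,1\}^{\A^d}$. For example, an open half-line is a limit of closed ones.

\begin{proposition}[{\bf Limits are definable}]\label{pr:limits}
In each dimension, the limit constraints form a family $(L_\lambda)_{\lambda\in\Lambda}$ given by a computable formula.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{le:scales} to the sets $Y_x=\{c\mid x\in C_c\}$, and put $L_\lambda=\{x\mid Y_x\text{ is $\lambda$-large}\}$. Given a finite $F$, for $\tau$ large enough every $c\in Z_\lambda(\tau)$ satisfies $C_c\cap F=L_\lambda\cap F$. So $L_\lambda$ is a limit constraint. Conversely, let $L$ be a limit constraint. The sets $\{c\mid C_c\cap F=L\cap F\}$, for finite $F$, have the finite intersection property, so they belong to an ultrafilter. If $\lambda$ represents it, then $L=L_\lambda$.
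\end{proof}

Let $\hat\rho(S)$ be the union of the sets $\rho(F)$ for finite $F\subseteq S$. This union is directed, so it is the least saturated set that includes $S$.

\begin{lemma}\label{le:sat}
Limit constraints are saturated, and $\hat\rho(S)$ is the intersection of the limit constraints that include $S$. In particular, a formula for $\hat\rho(S)$ can be computed from a formula for $S$.
\end{lemma}

\begin{proof}
Let $L$ be a limit constraint, $F\subseteq L$ finite and $x\notin L$. Some constraint agrees with $L$ on $F\cup\{x\}$, so $x\notin\rho(F)$. Hence $L$ is saturated. If $x\notin\hat\rho(S)$, then for each finite $F\subseteq S$ some constraint includes $F$ and omits $x$. By compactness, some limit constraint includes $S$ and omits $x$. The last claim follows from Proposition~\ref{pr:limits}.
\end{proof}

Consequently, $A$ is independent if and only if, for each $a\in A$, a single limit constraint omits $a$ and includes $A\setminus\{a\}$. This turns independence into a condition on pairs, to which the next lemma applies.

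\begin{lemma}[{\bf Cliques lie on curves}]\label{le:clique}
Let $W\subseteq\A^m$ and $H\subseteq\A^m\times\A^m$ be given by formulas. It is decidable whether there is a sequence $z_1,z_2,\ldots\in W$ with $H(z_i,z_j)$ for all $i<j$. If there is one, then there are integers $a,N\geq2$ and a definable map $\zeta:[a,\infty)\to W$, affine if $\A=\Z$, such that $H(\zeta(\sigma),\zeta(\tau))$ holds whenever $\sigma\geq a$ and
\[
\tau\geq\sigma^N\quad(\text{over }\R),\qquad\tau\geq N\sigma\quad(\text{over }\Z).
\]
\end{lemma}

\begin{proof}
Put $H_z=\{z'\mid H(z,z')\}$. For any scale $\lambda$, put $W_\lambda=\{z\in W\mid H_z\text{ is $\lambda$-large}\}$. Let $\Lambda_0$ be the set of scales for the family $(H_z)_z$. Let $\Lambda_1$ be the set of scales for the family consisting of all $H_z$ and all $W_\lambda$ with $\lambda\in\Lambda_0$. We claim that a sequence exists if and only if $W_\mu$ is $\mu$-large for some $\mu\in\Lambda_1$. This condition is first-order, hence decidable.

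Given such a $\mu$, choose inductively $z_j\in W_\mu\cap H_{z_1}\cap\dots\cap H_{z_{j-1}}$. Conversely, given a sequence, let $\p$ be the image under $j\mapsto z_j$ of a nonprincipal ultrafilter on the indices. Let $\lambda\in\Lambda_0$ and $\mu\in\Lambda_1$ represent $\p$. Then $W_\lambda=W_\mu=\{z\in W\mid H_z\in\p\}$. This set contains every $z_i$, so it belongs to $\p$. As it is a member of the second family, it is $\mu$-large.

Now take $\zeta$ from Lemma~\ref{le:scales}(3) for $\mu$. For large $\sigma$ we have $\zeta(\sigma)\in W_\mu$, and so $H(\zeta(\sigma),\zeta(\tau))$ holds for all $\tau$ beyond some threshold. The threshold can be chosen as a definable function of $\sigma$. It is therefore eventually bounded by $\sigma^N$ over $\R$, and by $N\sigma$ over $\Z$.
\end{proof}

\begin{corollary}[{\bf The criterion is effective}]\label{co:curve}
It is decidable whether $\D$ has an infinite independent set in a given dimension $n$. If it has one, then there are integers $a,N\geq2$ and a definable injective map $\gamma:[a,\infty)\to\A^n$, affine if $\A=\Z$, with the following property. For each $\sigma\geq a$, some limit constraint omits $\gamma(\sigma)$ and contains $\gamma(\tau)$ for all $\tau\geq a$ outside the \emph{window} of $\sigma$, which is
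\[
(\sigma^{1/N},\sigma^N)\quad(\text{over }\R),\qquad(\sigma/N,N\sigma)\quad(\text{over }\Z).
\]
\end{corollary}

\begin{proof}
Let $W=\{(x,\lambda)\mid\lambda\in\Lambda,\ x\notin L_\lambda\}$. Let $H$ relate $(x,\lambda)$ and $(x',\lambda')$ when $x\in L_{\lambda'}$ and $x'\in L_\lambda$. An infinite independent set exists if and only if there is a sequence as in Lemma~\ref{le:clique}. Let $\gamma$ be the first component of $\zeta$. Since $H$ is symmetric, the second component of $\zeta(\sigma)$ gives the required limit constraint. The map $\gamma$ is not constant on any half-line. It is therefore injective after increasing $a$, by (R3) or because it is affine.
\end{proof}

\section{Verification in Tame Domains}\label{se:tame}

The abstract semantics is built by infinitely many derivation steps, and there is no evident reason why it should have a finite description. In a tame domain it always has one.

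\begin{theorem}[{\bf Finite basis}]\label{th:basis}
If $\D$ has no infinite independent set in dimension $d$, then every saturated subset of $\A^d$ is a finite intersection of limit constraints.
\end{theorem}

\begin{proof}
Suppose that the saturated set $S$ is not such an intersection, and let $U=\A^d\setminus S$. Then every finite intersection of limit constraints that include $S$ meets $U$. So there is an ultrafilter $\p$ on $\A^d$ that contains $U$ and all limit constraints that include $S$.

By Lemma~\ref{le:sat}, for each $y\in U$ we can choose a limit constraint $L(y)\supseteq S$ with $y\notin L(y)$. Put
\[
L^*=\big\{x\mid\{y\in U\mid x\in L(y)\}\in\p\big\}.
\]
On each finite set, $L^*$ agrees with some $L(y)$, so $L^*$ is a limit constraint. It includes $S$, and hence $L^*\in\p$. We can now choose inductively
\[
y_j\in U\cap L^*\cap\bigcap_{i<j}\big(L(y_i)\cap\{y\in U\mid y_i\in L(y)\}\big),
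\]
because all sets on the right belong to $\p$. Then $y_i\in L(y_j)$ if and only if $i\neq j$. So the $y_j$ form an infinite independent set, a contradiction.
\end{proof}

\begin{theorem}[{\bf Complete verification}]\label{th:tame}
If $\D$ is tame, it is decidable whether $\sem G[e]=\varnothing$. When the answer is positive, a safe invariant given by formulas can be computed.
\end{theorem}

\begin{proof}
Let $S_0[s]=\A^d$ and $S_0[v]=\varnothing$ for $v\neq s$, and put
\[
S_{k+1}[v]=\hat\rho\Big(S_k[v]\cup\bigcup_{(u,R,v)\in E}R(S_k[u])\Big).
\]
Increasing unions of saturated sets are saturated, and images under relations preserve unions. Hence $\sem G=\bigcup_kS_k$. By Lemma~\ref{le:sat}, formulas for the $S_k$ can be computed.

For $k=1,2,\ldots$ decide the following two statements:
\begin{enumerate}
\item $S_k[e]\neq\varnothing$;
\item $G$ has a safe invariant in which each set is an intersection of $k$ limit constraints.
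\end{enumerate}
The second statement is first-order by Proposition~\ref{pr:limits}. If (1) holds, then $\sem G[e]\neq\varnothing$. If (2) holds, then the invariant is saturated, so $\sem G[e]=\varnothing$; by (R4) in the real case, its parameters can be found by enumeration.

The procedure terminates. If $\sem G[e]\neq\varnothing$, then (1) holds for some $k$. Otherwise, by Theorem~\ref{th:basis}, $\sem G$ itself witnesses (2) for some $k$.
\end{proof}

The argument only needs the rules of the program to be first-order and to have finitely many premises. It therefore applies equally to constrained Horn clauses, and thus to recursive programs analysed through procedure summaries.

\section{Rice's Theorem for Wild Domains}\label{se:wild}

Fix a domain with an infinite independent set in dimension $n$. Given a map $\gamma$ from a half-line to $\A^n$, the \emph{trace} of a constraint $C$ is the set $\gamma^{-1}(C)$. Corollary~\ref{co:curve} allows us to omit a point of the curve, but gives no control inside its window. Our first task is to remove this imprecision, which would otherwise accumulate along a computation.

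\subsection{Exact Representation of Sparse Sets}

\begin{definition}[{\bf Sparse sets and exact families}]
Over $\Z$, a finite set of positive integers is \emph{$K$-sparse} if any two successive elements $x<y$ satisfy $y\geq Kx$. Over $\R$, a finite union of disjoint compact intervals in $[2,\infty)$, possibly single points, is \emph{$K$-sparse} if $y\geq x^K$ whenever $x$ is the right end of one interval and $y$ is the left end of the next.

A family $\T$ of subsets of a half-line is \emph{$(b,K)$-exact} if, for each $K$-sparse $Z\subseteq[b,\infty)$ and each $\sigma\in[b,\infty)\setminus Z$, some member of $\T$ includes $Z$ and omits $\sigma$.\qed
\end{definition}

\begin{proposition}[{\bf Exact curve}]\label{pr:exact}
There are positive integers $b,K$ and an injective map $\gamma:[b,\infty)\to\A^n$, given by a formula, whose traces form a $(b,K)$-exact family.
\end{proposition}

The idea is that abstraction is idempotent. If every point of a long interval were forced by the points just before it, the whole interval would be forced by its beginning, and this contradicts the bound on the windows. Below, $\cl(X)$ is the intersection of the members of the family under discussion that include $X$.

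\begin{proof}[Proof of Proposition~\ref{pr:exact} over $\Z$]
Take $\gamma,a,N$ from Corollary~\ref{co:curve}, and consider the traces. Then
\begin{equation}\label{eq:zwin}
\sigma\notin\cl(F)\quad\text{for all $\sigma\geq a$ and all finite }F\subseteq[a,\infty)\setminus(\sigma/N,N\sigma).
\end{equation}
Call $\sigma$ \emph{left-good} if $\sigma\notin\cl([a,\sigma-1]\cup[N^2\sigma,T])$ for all $T$. Suppose that no point of $(u,Nu]$ is left-good, where $u\geq a$. Choose one $T$ that witnesses this for all these points. Upward induction gives $Nu\in\cl([a,u]\cup[N^2u,T])$, contrary to~\eqref{eq:zwin}. So the definable set of left-good points is infinite, and includes an infinite arithmetic progression $P$.

Call $\sigma\in P$ \emph{right-good} if $\sigma\notin\cl\big(P\cap([a,\sigma/N^2]\cup[\sigma+1,T])\big)$ for all $T$. Suppose that $u\in P$ and that no point of $P\cap[u,Nu)$ is right-good. Downward induction gives $u\in\cl([a,u/N]\cup[Nu,T])$ for some $T$, again contrary to~\eqref{eq:zwin}. So the right-good points include a progression $P'=\{p_0+pt\mid t\geq1\}$, with $p_0\geq0$ and $p\geq1$.

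Let $Z\subseteq P'$ be $N^4$-sparse and let $\sigma\in P'\setminus Z$. If $Z$ does not meet $(\sigma,N^2\sigma)$, then $\sigma\notin\cl(Z)$ because $\sigma$ is left-good. Otherwise all elements of $Z$ below $\sigma$ are less than $\sigma/N^2$, and $\sigma\notin\cl(Z)$ because $\sigma$ is right-good. The map $t\mapsto\gamma(p_0+pt)$ therefore has the required property, with $b=1$ and $K=N^4(p_0+p)$.
\end{proof}

Over $\R$ we split the proof into two lemmas, which we shall use again. A family $\T$ of subsets of $[a,\infty)$, with $a\geq2$, \emph{has $N$-windows} if, for all $\sigma\geq a$ and all $T$, some member omits $\sigma$ and includes $[a,T]\setminus(\sigma^{1/N},\sigma^N)$. This property is preserved when $N$ is increased, and when the family is restricted to a smaller half-line.

\begin{lemma}\label{le:windows}
Let $\A=\R$. There are integers $a,N\geq2$ and an injective map $\gamma:[a,\infty)\to\R^n$, given by a formula, whose traces have $N$-windows.
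\end{lemma}

\begin{proof}
Take $\gamma,a_0,N_0$ from Corollary~\ref{co:curve}. Fix $\sigma\geq a_0$ and put $E_\sigma=[a_0,\infty)\setminus(\sigma^{1/N_0},\sigma^{N_0})$. For each integer $k\geq a_0$, choose a finite subset of $E_\sigma\cap[a_0,k]$ that meets every interval of length $1/k$ lying in $E_\sigma\cap[a_0,k]$. By the definition of a limit constraint, some trace $X_k$ includes this finite set and omits $\sigma$. By (R1), the set $(E_\sigma\cap[a_0,k])\setminus X_k$ consists of at most $m$ points and intervals, where $m$ depends neither on $k$ nor on $\sigma$. Each of them has length at most $1/k$.

Along a subsequence, each of these pieces converges to a point or escapes to infinity. So there are $g_1,\dots,g_m\in\R$ such that, for every $T$, some trace omits $\sigma$ and includes
\[
(E_\sigma\cap[a_0,T])\setminus\bigcup_{i\leq m}(g_i-1,g_i+1).
\]
This is a first-order condition on $\sigma,g_1,\dots,g_m$. By (R2) we may take the $g_i$ to be definable functions of $\sigma$. By (R3), there is $N\geq N_0$ such that each $g_i$ is either eventually bounded above, or eventually satisfies $(g_i(\sigma)-1,g_i(\sigma)+1)\subseteq(\sigma^{1/N},\sigma^N)$. Choose an integer $a\geq a_0$ beyond all the thresholds involved, and larger by at least $1$ than these upper bounds. The traces on $[a,\infty)$ then have $N$-windows.

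For fixed $a$ and $N$, being an injective map whose traces have $N$-windows is a first-order condition on the parameters of $\gamma$. By (R4), these parameters can be taken to be algebraic.
\end{proof}

\begin{lemma}\label{le:exact}
Let $\A=\R$. A definable family $\T$ of subsets of $[a,\infty)$ that has $N$-windows, with $N\geq2$, is $(b,N^4)$-exact for some integer $b>a$.
\end{lemma}

\begin{proof}
Call $\sigma$ \emph{left-bad} if $\sigma\in\cl([a,x]\cup[\sigma^{N^2},T])$ for some $x<\sigma$ and some $T$. Suppose that the definable set of left-bad points is unbounded. By (R1)--(R3) it includes a half-line $[u,\infty)$, with $u\geq a$, on which there are continuous witnesses $x(\sigma)$ and $T(\sigma)$. Put $v=u^N$. On $[u,v]$ we have $\sigma-x(\sigma)\geq\eta$ and $T(\sigma)\leq T$ for some $\eta>0$ and $T\geq v$. Let $Y=\cl([a,u]\cup[u^{N^2},T])$. If $[a,w]\subseteq Y$ with $u\leq w<v$, then every $\sigma\in[w,\min(w+\eta,v)]$ has $x(\sigma)\leq w$ and $\sigma^{N^2}\geq u^{N^2}$, and so belongs to $Y$. After finitely many steps we get $v\in Y$. This is impossible, because the window of $v$ is $(u,u^{N^2})$.

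Call $\sigma$ \emph{right-bad} if $\sigma\in\cl([a,\sigma^{1/N^2}]\cup[x,T])$ for some $x>\sigma$ and some $T$. If such points are unbounded, we obtain in the same way $u$, $v=u^N$, $\eta>0$ and $T\geq v$, with witnesses satisfying $x(\sigma)-\sigma\geq\eta$ and $T(\sigma)\leq T$ on $[u,v]$. Let $Y=\cl([a,u^{1/N}]\cup[v,T])$. If $[w,T]\subseteq Y$ with $u<w\leq v$, then every $\sigma\in[\max(w-\eta,u),w]$ has $x(\sigma)\geq w$ and $\sigma^{1/N^2}\leq u^{1/N}$, and so belongs to $Y$. Hence $u\in Y$. This is impossible, because the window of $u$ is $(u^{1/N},v)$.

Let $b>a$ exceed all bad points. Let $Z\subseteq[b,\infty)$ be $N^4$-sparse, and let $\sigma\in[b,\infty)\setminus Z$. Since $Z$ is compact, it stays at a positive distance from $\sigma$. If $Z$ does not meet $(\sigma,\sigma^{N^2})$, then $\sigma\notin\cl(Z)$ because $\sigma$ is not left-bad. Otherwise, by sparseness, the part of $Z$ below $\sigma$ lies below $\sigma^{1/N^2}$, and $\sigma\notin\cl(Z)$ because $\sigma$ is not right-bad.
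\end{proof}

Lemmas~\ref{le:windows} and~\ref{le:exact} together prove Proposition~\ref{pr:exact} over $\R$.

\subsection{Simulating Counter Machines}\label{subse:sim}

We use deterministic two-counter machines, started with both counters equal to zero. An instruction either increments a counter, or branches on whether a counter is zero and decrements it if it is not. There are two halting nodes, $\mathit{acc}$ and $\mathit{rej}$, without outgoing edges. By the universality of these machines~\cite{Min67}, no recursive set contains all machines that halt in $\mathit{acc}$ and none that halts in $\mathit{rej}$.

The simulation stores three points of the curve: a clock, and the clock plus each counter. The clock grows so fast that the values of each point form a sparse set. The domain need not relate the three points, because a guard rejects any combination of values taken at different times.

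Fix $\gamma,b,K$ as in Proposition~\ref{pr:exact}, and put
\[
h(t)=t^{2K+1}\quad(\text{over }\R),\qquad h(t)=36Kt\quad(\text{over }\Z).
\]
For $d\geq3n+1$, single out three disjoint blocks $x_0,x_1,x_2$ of $n$ variables each, and one more variable $w$. A state is \emph{well formed, with parameters $t_0,t_1,t_2$}, if $t_j\geq b$ and $x_j=\gamma(t_j)$ for $j=0,1,2$, and moreover
\[
w=t_0,\qquad t_0\leq2t_1\leq4t_0,\qquad t_0\leq2t_2\leq4t_0.
\]
The parameters are unique because $\gamma$ is injective.

\begin{definition}[{\bf The program $G_\M$}]
The nodes of $G_\M$ are those of the machine $\M$ and a new start node. The end node is $\mathit{rej}$. An edge from the start node to the first instruction produces a well-formed state with $t_0=t_1=t_2=2b+4$.

Each edge of $\M$ becomes an edge that relates well-formed states. If the machine edge changes counter $j$ by $\Delta_j$, the new parameters are
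\[
t_0'=h(t_0),\qquad t_j'=h(t_0)+(t_j-t_0)+\Delta_j\quad(j=1,2).
\]
The zero branch of a test on counter $j$ has the guard $2(t_j-t_0)<1$, and the other branch has the opposite guard. Any remaining variables are unconstrained.\qed
\end{definition}

This program is computable from $\M$. Let $m_{j,k}$ be the value of counter $j$ after $k$ steps of $\M$, and put
\[
t_{0,k}=h^k(2b+4),\qquad t_{j,k}=t_{0,k}+m_{j,k}\quad(j=1,2).
\]
We have $t_{0,k}\geq6$, $t_{0,k+1}\geq36\,t_{0,k}$ and $m_{j,k}\leq k\leq t_{0,k}/2$. So these are the parameters of well-formed states, and $G_\M$ follows the run of $\M$ through them. Also,
\begin{equation}\label{eq:range}
[t_{j,k}-1,t_{j,k}+1]\subseteq[t_{0,k}-1,2t_{0,k}]\subseteq[b,\infty).
\end{equation}
We record two consequences.
\begin{itemize}
\item[(P1)] For fixed $j$, every finite set of points $t_{j,k}$ is $K$-sparse. Over $\R$, this remains true if each point is replaced by a compact interval of radius at most $1$ around it.
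\item[(P2)] If a well-formed state satisfies $|t_j-t_{j,k_j}|\leq1$ for $j=0,1,2$, then $k_0=k_1=k_2$.
\end{itemize}
Property (P1) follows from~\eqref{eq:range}, since $h(t)\geq K\cdot2t$ over $\Z$, and $h(t)-1\geq(2t)^K$ over $\R$ for $t\geq2$. For (P2), put $t=t_{0,k_0}$. If $k_j>k_0$, then $t_j\geq36t-1>2(t+1)\geq2t_0$. If $k_j<k_0$, then $2t_j\leq t/9<t-1\leq t_0$. Either case contradicts well-formedness.

\begin{lemma}\label{le:sim}
Suppose that $\M$ halts. Then an execution of $G_\M$ reaches the halting node of $\M$, and $G_\M$ has an invariant made of abstract values that is empty at the other halting node.
\end{lemma}

\begin{proof}
The first claim was observed above. For a node $q$ of $\M$, let $Z_{j,q}$ be the finite set of those $t_{j,k}$ such that $\M$ is at $q$ after $k$ steps. Put
\[
I[q]=\{x\mid x_j\in\rho(\gamma(Z_{j,q}))\text{ for }j=0,1,2\}.
\]
This is an abstract value by Definition~\ref{de:domain}, and it is empty if $q$ is never visited. Consider a well-formed state in $I[q]$. By (P1) and exactness, $t_j\in Z_{j,q}$ for each $j$. By (P2), the three parameters belong to the same step $k$. Every successor of the state is therefore at the next node of the run, with the parameters of step $k+1$, and so it lies in $I$. States that are not well formed have no successors. Hence $I$, with $I[s]=\A^d$, is an invariant.
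\end{proof}

\begin{theorem}[{\bf Rice by wild domains}]\label{th:rice}
Let $\D$ have an infinite independent set in dimension $n$, and let $d\geq3n+1$.
\begin{enumerate}
\item No sound verifier accepts all programs with $d$ variables that have a safe invariant made of abstract values.
\item Rice's theorem holds in dimension $d$, both for $\sem\cdot$ and for $\best\cdot$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{le:sim}, a verifier as in (1) would accept $G_\M$ when $\M$ halts in $\mathit{acc}$, and reject it when $\M$ halts in $\mathit{rej}$. This is impossible.

For (2), fix either semantics. Let $X$ be a set of programs that includes the class of $G_1$ and is disjoint from the class of $G_0$. Form $G'_\M$ from disjoint copies of $G_\M$, $G_0$ and $G_1$ as follows. Connect $\mathit{acc}$ to the start node of $G_1$, and $\mathit{rej}$ to the start node of $G_0$, by the full relation $\A^d\times\A^d$. Connect the end nodes of $G_0$ and $G_1$ to a new end node by the identity relation.

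Suppose that $\M$ halts in $\mathit{acc}$. By Lemma~\ref{le:sim}, the semantics of $G'_\M$ is nonempty at $\mathit{acc}$ and empty at $\mathit{rej}$. So it agrees with the semantics of $G_1$ on the copy of $G_1$, and it is empty on the copy of $G_0$. Hence $G'_\M$ is equivalent to $G_1$ and belongs to $X$. Symmetrically, $G'_\M\notin X$ if $\M$ halts in $\mathit{rej}$. Therefore $X$ is not recursive.
\end{proof}

\subsection{Invariants with Finitely Many Constraints}

The invariant of Lemma~\ref{le:sim} may use infinitely many constraints, whereas an analyser can store only finitely many. Over $\Z$, a bound on the clock solves this problem. Over $\R$ there are two cases. If constraints remove open pieces of the curve, we use compactness and tolerate a small error. If they remove single points, we run a machine backwards and remove the finitely many points of its computation.

\begin{theorem}[{\bf Finite invariants}]\label{th:finite}
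Let $\D$ be wild and have bounds. From a machine $\M$ one can compute a program that has a safe invariant made of finite values if $\M$ halts in $\mathit{acc}$, and is unsafe if $\M$ halts in $\mathit{rej}$. Hence no sound verifier accepts all programs that have such an invariant, and the Monniaux problem for $\D$ is undecidable.
\end{theorem}

\begin{proof}
The last sentence follows from the first and from the inseparability of the two sets of machines. We construct the programs in three cases. The case depends on $\D$ only.

\medskip\noindent
\emph{Case 1: $\A=\Z$.} We use $G_\M$. Suppose that $\M$ halts in $\mathit{acc}$ after $\ell$ steps, and put $B=t_{0,\ell}$. In the proof of Lemma~\ref{le:sim}, add the constraint $w\leq B$ at each node of $\M$. A well-formed state that satisfies it has all its parameters in the finite set $[b,2B]$. So we may replace $\rho(\gamma(Z_{j,q}))$ by a finite intersection of constraints, one for each point of $[b,2B]\setminus Z_{j,q}$, and the proof is unchanged.

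\medskip
From now on let $\A=\R$, and take $\gamma,a,N$ from Lemma~\ref{le:windows}. Call $\sigma>a$ a \emph{puncture} if some trace omits $\sigma$ but contains all other points of a neighbourhood of $\sigma$. The set of punctures is definable.

\medskip\noindent
\emph{Case 2: there are finitely many punctures.} Increase $a$ so that there are none. Let $\overline\T$ be the definable family of the topological closures of the traces. If a member $\overline X$ includes an interval, then the trace $X$ includes the interior of that interval. Indeed, by (R1), any missing interior point would be a puncture.

We first show that $\overline\T$ has $2N$-windows on a smaller half-line. Let $B_T$ be the set of $\sigma\geq a$ such that no member of $\overline\T$ omits $\sigma$ and includes $[a,T]\setminus(\sigma^{1/(2N)},\sigma^{2N})$. Given $\sigma>a$, take a trace $X$ that omits $\sigma$ and includes $[a,T]\setminus(\sigma^{1/N},\sigma^N)$. As $\sigma$ is not a puncture, $X$ misses an open interval with endpoint $\sigma$. The points of this interval are omitted by $\overline X$, and those close to $\sigma$ are therefore outside $B_T$. So $B_T$ has empty interior. By (R1) it is finite, of size bounded independently of $T$. Since $B_T$ increases with $T$, the union of all $B_T$ is finite, and we pass to a half-line beyond it.

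By Lemma~\ref{le:exact}, $\overline\T$ is $(b,K)$-exact for some $b$ and $K$. Build $G_\M$ with these constants. It is unsafe if $\M$ halts in $\mathit{rej}$. Suppose that $\M$ halts in $\mathit{acc}$ after $\ell$ steps, and put $B=t_{0,\ell}+1$. Put $\varepsilon_\ell=1/10$. By continuity of the updates we can choose $\varepsilon_{\ell-1},\dots,\varepsilon_0\in(0,1/10]$, in this order, so that for $k<\ell$:
\begin{equation}\label{eq:eps}
\text{if }|t_j-t_{j,k}|\leq2\varepsilon_k\text{ for all }j,\quad\text{then }|t'_j-t_{j,k+1}|<\varepsilon_{k+1}\text{ for all }j.
\end{equation}
Here $t'_j$ is computed by the edge taken in step $k+1$ of the run. This is the only edge that such parameters can enable at that node, because $t_j-t_0$ is within $4\varepsilon_k<1/2$ of the integer $m_{j,k}$.

For a visited node $q$, let $k$ range over the times of the visits, and put
\[
Z_{j,q}=\bigcup_k[t_{j,k}-\varepsilon_k,t_{j,k}+\varepsilon_k],\qquad
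O_{j,q}=[b,2B]\setminus\bigcup_k(t_{j,k}-2\varepsilon_k,t_{j,k}+2\varepsilon_k).
\]
By (P1) and exactness, each point of $O_{j,q}$ is omitted by a member of $\overline\T$ that includes $Z_{j,q}$. These members are closed and $O_{j,q}$ is compact, so finitely many of them suffice. Let $X_{j,q}$ be the intersection of the corresponding constraints. Its trace includes the interior of $Z_{j,q}$ and is disjoint from $O_{j,q}$. Put
\[
I[q]=\{x\mid w\leq B\text{ and }x_j\in X_{j,q}\text{ for }j=0,1,2\},
\]
and let $I[q]=\varnothing$ at unvisited nodes. The initial state lies in $I$. A well-formed state in $I[q]$ has its parameters in $[b,2B]$. By (P2), they are within $2\varepsilon_k$ of those of a single visit $k$ to $q$. If $k=\ell$, the state has no successors. Otherwise, by~\eqref{eq:eps}, its successors lie in $I$. So $I$ gives a safe invariant made of finite values.

\medskip\noindent
\emph{Case 3: there are infinitely many punctures.} They include an interval. By (R2) and (R3), on a subinterval we can choose the witnessing neighbourhoods with radius bounded below by a positive constant. So there is an open interval $J$ with rational endpoints such that, for each $\sigma\in J$, some trace meets $J$ exactly in $J\setminus\{\sigma\}$. Compose $\gamma$ with a bijection $\R\to J$ given by a formula. We obtain a map $\delta:\R\to\R^n$, given by a formula, and for each $t$ a constraint $C(t)$ such that $\delta(t')\in C(t)$ if and only if $t'\neq t$.

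We simulate $\M$ by a deterministic graph $H_\M$ with one real variable $t$, in the manner of~\cite{KPS08}. Counters $m_1,m_2$ are encoded by $t=2^{m_1}3^{m_2}$, so that initially $t=1$. An increment of the counter of the prime $p\in\{2,3\}$ is $t:=pt$. For a test on this counter, perform $t:=t+1/(t+1)$, and then repeat $t:=t-p$ while $t\geq p$. If $t^*$ was the encoding before the test, the result is $i+1/(t^*+1)$, where $i$ is the remainder of $t^*$ modulo $p$. Now:
\begin{itemize}
\item if $0<t<1$, perform $t:=(1/t-1)/p$ and take the nonzero branch;
\item if $i<t<i+1$ for some $i\in\{1,\dots,p-1\}$, perform $t:=1/(t-i)-1$ and take the zero branch.
\end{itemize}
Each edge of $H_\M$ carries a partial function given by a formula, and the functions on the edges leaving a node have disjoint domains. If $\M$ halts, the run of $H_\M$ is finite and ends in the same halting node.

Our program has the nodes of $H_\M$ and two new nodes $s,e$. An edge of $H_\M$ from $u$ to $v$ with function $f$ becomes an edge from $v$ to $u$, with relation $\{(\delta(f(t)),\delta(t))\mid t\in\operatorname{dom}f\}$. An edge from $s$ to $\mathit{rej}$ carries the full relation. An edge from the initial node of $H_\M$ to $e$ has the guard $x=\delta(1)$.

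If $\M$ halts in $\mathit{rej}$, the program can retrace the run backwards and reach $e$. Suppose that $\M$ halts in $\mathit{acc}$. Let $F_u$ be the finite set of values taken at node $u$ in the run of $H_\M$. Put $I[u]=\bigcap_{t\in F_u}C(t)$, $I[s]=\R^n$ and $I[e]=\varnothing$. For an edge of $H_\M$ from $u$ to $v$, if $\delta(f(t))\in I[v]$ then $f(t)\notin F_v$. By determinism $t\notin F_u$, and so $\delta(t)\in I[u]$. Moreover, $I[\mathit{rej}]=\R^n$ because $F_{\mathit{rej}}$ is empty, and $\delta(1)$ is excluded at the initial node. Thus $I$ is a safe invariant made of finite values.
\end{proof}

This completes the proof of Theorem~\ref{th:main}.

\section{On the Decidability of Numerical Invariants}\label{se:appl}

To apply the dichotomy, one only has to examine independent sets. We first recall, in this language, the usual reason why invariants can be synthesised by quantifier elimination.

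\begin{proposition}\label{pr:bounded}
If the sizes of the independent sets of $\D$ are bounded in each dimension, then the Monniaux problem for $\D$ is decidable.
\end{proposition}

\begin{proof}
For each $k$, the existence of an independent set of size $k+1$ is a first-order statement. So a bound $k$ can be found by search. In an irredundant finite intersection of constraints, each constraint omits a point that belongs to all the others. These points are independent, so the intersection has at most $k$ terms. The existence of a safe invariant with at most $k$ constraints at each node is a first-order statement.
\end{proof}

Call a domain over $\R$ \emph{linear} if its constraints, other than $\varnothing$ and $\R^d$, have the form $u\cdot x\bowtie c$, where $u\neq0$ and ${\bowtie}\in\{=,\neq,\leq,<\}$, and if each pair $(u,\bowtie)$ that occurs does so with every $c\in\R$.

\begin{corollary}[{\bf Linear domains}]\label{co:linear}
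Let $\D$ be a linear domain that has bounds. Its Monniaux problem is decidable if and only if it has no disequalities and, in each dimension, the vectors $u$ of its inequalities have finitely many directions.
\end{corollary}

\begin{proof}
If $u\cdot x\neq c$ occurs, the multiples of $u$ form an independent set. If the inequalities have infinitely many directions, consider the corresponding unit vectors. Distinct unit vectors satisfy $u\cdot u'<u\cdot u$, so a suitable constant $c$ separates any one of them from finitely many others. They too form an independent set. In both cases Theorem~\ref{th:finite} applies.

Otherwise, let $A$ be a finite independent set with at least two points. Each $a\in A$ is separated from the other points by one constraint. If this is an inequality, $a$ is the unique maximiser on $A$ of its direction. If it is an equality, $a$ lies outside the affine hull of the other points, which can happen for at most $d+1$ points. So the size of $A$ is bounded, and Proposition~\ref{pr:bounded} applies.
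\end{proof}

Thus intervals, zones, octagons and fixed templates have a decidable Monniaux problem, with or without arbitrary affine equalities. Convex polyhedra do not, and neither does the domain of two variables per inequality~\cite{SKH02}.

\begin{example}[{\bf Nonconvex domains over the integers}]
The set $\Z$ is independent for the constraints $x\neq c$. These belong both to the domain of finite unions of intervals and to that of zones with disequalities~\cite{PH07}. Tropical polyhedra~\cite{AGG08} contain the constraints $\max(x+\alpha,y+\beta)\geq0$. The choice $\alpha=-j-1$, $\beta=j-1$ omits $(j,-j)$ and contains $(i,-i)$ for every integer $i\neq j$, so these points are independent. All three domains have bounds. By Theorem~\ref{th:finite}, their Monniaux problems are undecidable for programs in linear integer arithmetic, and no sound verifier finds all their safety proofs.\qed
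\end{example}

\begin{example}[{\bf Ellipsoids}]
A point of a circle can be separated from finitely many others by a sufficiently large disc. So intersections of ellipsoidal constraints form a wild domain over $\R$, and Theorem~\ref{th:rice} applies to it.\qed
\end{example}

Tameness is preserved by the usual combination of domains, in which all constraints of the components are allowed together.

\begin{proposition}[{\bf Combining domains}]\label{pr:product}
A finite union of constraint families has an infinite independent set only if one of the families has one. Hence a combination of finitely many tame domains is tame. Moreover, tameness is decidable for domains generated by finitely many formulas, each applied to all tuples of distinct variables.
\end{proposition}

\begin{proof}
Let $A$ be infinite and independent for the union. For each $a\in A$, choose a limit constraint that omits $a$ and includes $A\setminus\{a\}$. Closure commutes with finite unions, so this is a limit constraint of one of the families. One family serves infinitely many points, and these are independent for it. If that family constrains only a given tuple of variables, the projection on this tuple is injective on these points and preserves their independence. So it suffices to test each generating formula in its own dimension, by Corollary~\ref{co:curve}.
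\end{proof}

The next example shows that tameness is strictly weaker than the hypothesis of Proposition~\ref{pr:bounded}. Invariants of a fixed shape therefore do not account for the positive side of the dichotomy.

\begin{example}[{\bf A tame domain without a fixed shape}]\label{ex:gap}
Over $\R$, consider the domain generated by the constraints
\[
\{(x,y)\mid y=r,\ 0\leq x\leq1,\ |x-c|\geq r\}\qquad(r>0,\ c\in\R).
\]
The points $(ir,r)$, for integers $0\leq i\leq1/r$, are independent, so independent sets can be arbitrarily large. On the other hand, an independent set with at least three points lies on one segment $[0,1]\times\{r\}$. Among any three of its points, the middle one can be omitted while the other two are kept, so those two are at distance at least $2r$. The set is therefore finite. By Proposition~\ref{pr:product} the domain is tame, and Theorem~\ref{th:tame} applies.\qed
\end{example}

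\section{Discussion of Related Work}\label{se:related}

\subsection{Relation with Intensional Rice Theorems}

The conditions of Baldan, Ranzato and Zhang~\cite{BRZ22} are closure properties of an abstract semantics under program transformations, and they are sufficient for Rice's theorem. Our condition concerns the domain alone and, in the setting considered here, it is also necessary. The map $\M\mapsto G'_\M$ in Theorem~\ref{th:rice} is a switching construction in the sense of Moyen and Simonsen~\cite{MS19}, and the final step of that proof is their argument. The new point is that a wild domain follows the switch without losing precision, while a tame domain admits no such switch between an empty result and the result of an unsafe program. Our notion of sound verifier follows Cousot, Giacobazzi and Ranzato~\cite{CGR18}.

\subsection{Relation with the Monniaux Problem}

Monniaux~\cite{Mon19} places the states of a counter machine over a parabola, and uses a nonlinear guard to discard the spurious points of their convex hull. Section~\ref{subse:sim} follows this idea. Proposition~\ref{pr:exact} shows that a curve able to play the role of the parabola can be extracted from any wild domain. Over $\R$ our programs use polynomial transitions, since the curve depends on the domain. For their particular domains, the results of~\cite{FLO19,Mon26} hold for narrower classes of programs and are not implied by ours.

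Known positive results use fixed shapes~\cite{CSS03}, chain conditions~\cite{Karr76,Ran20}, or well-quasi-orders on states~\cite{PIS16}. Theorem~\ref{th:tame} needs none of these. The computation of all algebraic invariants of unguarded affine programs~\cite{HOPW23} is of a different nature: it restricts the programs, and its constraints have unbounded degree, so it lies outside Definition~\ref{de:domain}.

\subsection{Relation with Model Theory}

The ingredients of Section~\ref{se:limits} are known in other forms. We proved them in order to have effective versions with explicit curves. Definability of types and of limit sets over $\R$ is due to van den Dries and to Marker and Steinhorn~\cite{MS94,vdD05}. The first part of Lemma~\ref{le:clique} is the elimination of Ramsey quantifiers, due to Cowles~\cite{Cow79} for the real field and to Schmerl and Simpson~\cite{SS82} for Presburger arithmetic. The selection of points in Theorem~\ref{th:basis} is a familiar Ramsey-style use of an ultrafilter.

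\section{Conclusion and Future Work}\label{se:concl}

For domains and programs definable in real or Presburger arithmetic, a single condition determines whether abstraction escapes Rice's theorem. If the domain distinguishes all finite subsets of some infinite set of states, its abstract semantics has no nontrivial decidable property, and every sound terminating analyser misses proofs that the domain can express. Otherwise, one terminating algorithm accepts every program that has such a proof.

Two questions are not settled here. First, for tame domains with arbitrarily large independent sets, such as Example~\ref{ex:gap}, our verifier may certify safety by limit constraints. It does not decide whether a proof by finitely many of the original constraints exists. Second, over $\R$ it would be interesting to know which wild domains remain undecidable when programs are restricted to linear transitions.

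\end{document}
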